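\documentclass{amsart}
\usepackage{amssymb}

\title[A matrix proof of the double shuffle relation]
{A matrix proof of the double shuffle relation for cyclotomic associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZN}{\mathbf Z/N\mathbf Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Furusho's theorem that Enriquez' mixed
pentagon equation implies the generalized double shuffle relation, for every
level $N$. The equation is evaluated in one explicit representation by
$3\times3$ matrices. One matrix coefficient gives all the series shuffle
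relations at once, up to a factor which is then seen to be the
regularization term.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix $N\geqslant1$. The multiple $L$-values of level $N$ are the convergent
sums
$$
\sum_{0<n_1<\cdots<n_m}
\frac{\zeta_1^{n_1}\cdots\zeta_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}}
\qquad (k_i\in\mathbf Z_{>0},\ \zeta_i^N=1).
$$
Their generating series, the cyclotomic Drinfel'd associator, satisfies two
equations of different origin. Enriquez' mixed pentagon equation \cite{E}
comes from monodromy. The generalized double shuffle relation, in the form
given by Racinet \cite{R}, comes from multiplying the sums. Furusho proved
that the second is a formal consequence of the first.

\begin{thm}[\cite{F2}, theorem 0.1]\label{main}
Let $g\in U\mathfrak F_2$ and $h\in U\mathfrak F_{N+1}$ be group-like series
over a field of characteristic $0$. If $c_{B(0)}(h)=0$ and the pair $(g,h)$
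is a solution of the mixed pentagon equation \eqref{pentagon}, then the
generalized double shuffle relation \eqref{ds} holds for $h$.
\end{thm}

The purpose of this paper is a simpler proof. Let $W$ be the algebra which
carries the series coproduct $\Delta_*$, and let $\bar h$ be the projection
of $h$ to $W$. We let the Lie algebra of the mixed pentagon equation act on
$(W\hot W)^3$, apply both sides of the equation to the vector
${}^t(1,0,0)$, and add the first and third coordinates. The result is
\begin{equation}\label{key}
\bar h\otimes\bar h
=K(Y_{1,0}\otimes1,\,1\otimes Y_{1,0})\cdot\Delta_*(\bar h),
\end{equation}
where $K$ is a power series in two commuting variables contributed by $g$.
The identity itself determines $K$, and the theorem follows. We use nothing
from the literature except the definitions.

The proof in \cite{F2}, which extends the case $N=1$ in \cite{F1}, is the only
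earlier one we know for general $N$. It computes the bar construction of a
Kummer covering of $\mathcal M_{0,5}$, transports the series shuffle formula
of two variable polylogarithms to it by Chen's theory, and treats
non-admissible indices by a separate induction with two regularizations.
There are further proofs for $N=1$. One passes through the confluence
relations \cite{HS,F3}. Two develop the project of Deligne and Terasoma
\cite{DT}: Enriquez and Furusho \cite{EF1,EF2} use an associator to compare
$\Delta_*$ with a Betti counterpart, and Markarian \cite{M1} uses convolution
of perverse sheaves. Carr and Schneps \cite{CS} simplified the argument of
\cite{F1} in the Lie algebra case. The proof below needs no iterated
integrals, bar constructions, braid groups or sheaves, and it does not
distinguish admissible from non-admissible indices.

The closest earlier work is \cite{DT,EF1,EF2}. The idea of obtaining
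$\Delta_*$ from infinitesimal braids as a product of a row, a $3\times3$
matrix and a column is found, for $N=1$, in \cite{EF1}, following \cite{DT}.
Our formula \eqref{coproduct} is a cyclotomic version of it. That
construction is studied further in \cite{EY}, which also refers to a work on
the cyclotomic coproduct and infinitesimal braids; we have not seen the
latter, and it may overlap with \S\ref{sec:rep}. Recording the roots of unity
by an operator of order $N$ is the crossed product viewpoint of Yaddaden
\cite{Y}. Polylogarithms are treated through modules with a cyclic vector in
\cite{AHNRS}. Our contribution is a module, a vector and a linear form for
which, at every level, the five factors of the equation can be evaluated
directly, together with the short passage from \eqref{key} to \eqref{ds}.

The paper is arranged as follows. The two equations are stated in
\S\ref{sec:pentagon} and \S\ref{sec:ds}. The representation is constructed in
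\S\ref{sec:rep}. Theorem \ref{main} is proved in \S\ref{sec:proof} by means
of the lemmas of \S\ref{sec:aux}.

\section{Mixed pentagon equation}\label{sec:pentagon}

We work over a field $\kk$ of characteristic $0$. Graded spaces are completed
with respect to the degree, and linear maps are continuous. The indices
$a,b,c$ run over $\ZN$. Put
$$
U\mathfrak F_2=\kk\langle\langle A,B\rangle\rangle,\qquad
U\mathfrak F_{N+1}=\kk\langle\langle A,B(0),\dots,B(N-1)\rangle\rangle .
$$
For $h\in U\mathfrak F_{N+1}$ we write $c_w(h)$ for the coefficient of a word
$w$, and $h(x;y_a)$ for the result of substituting $A\mapsto x$ and
$B(a)\mapsto y_a$ for all $a$. A series is \emph{group-like} if it is the
exponential of a Lie series.

The Lie algebra $\mathfrak t_{4,N}$ has generators $t^{1i}$ and
$t^{ij}(a)=t^{ji}(-a)$ of degree $1$, where $i\ne j$ lie in $\{2,3,4\}$.
With $t^{ij}=\sum_a t^{ij}(a)$, its defining relations are, for
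$\{i,j,k\}=\{2,3,4\}$,
\begin{align}
[t^{ij}(a),\,t^{ik}(a+b)+t^{jk}(b)]&=0,\label{r1}\\
[t^{1i}+t^{1j}+t^{ij},\,t^{ij}(a)]&=0,\label{r2}\\
[t^{1k},\,t^{ij}(a)]&=0,\label{r3}\\
[t^{1i},\,t^{1j}+t^{ij}]&=0.\label{r4}
\end{align}
We put $z=t^{12}+t^{13}+t^{14}+t^{23}+t^{24}+t^{34}$.

\begin{defn}[\cite{E}]
The \emph{mixed pentagon equation} for
$(g,h)\in U\mathfrak F_2\times U\mathfrak F_{N+1}$ is the identity
\begin{equation}\label{pentagon}
h^{1,2,34}h^{12,3,4}=g^{2,3,4}h^{1,23,4}h^{1,2,3}
\end{equation}
in $U\mathfrak t_{4,N}$, where $g^{2,3,4}=g(t^{23}(0),t^{34}(0))$ and
\begin{align*}
h^{1,2,34}&=h(t^{12};\,t^{23}(a)+t^{24}(a)),\\
h^{12,3,4}&=h(t^{13}+t^{23};\,t^{34}(a)),\\
h^{1,23,4}&=h(t^{12}+t^{13}+t^{23};\,t^{24}(a)+t^{34}(a)),\\
h^{1,2,3}&=h(t^{12};\,t^{23}(a)).
\end{align*}
\end{defn}

The equation is sometimes read modulo $z$. This makes no difference here,
since $z$ will act by zero.

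\section{Double shuffle relation}\label{sec:ds}

Let $W$ be the algebra of non-commutative power series in variables $Y_{n,a}$
of degree $n$ ($n\geqslant1$, $a\in\ZN$). It is called $U\mathfrak F_{Y_N}$
in \cite{F2}. The algebra homomorphism $\Delta_*:W\to W\hot W$ is given by
$$
\Delta_*(Y_{n,a})=Y_{n,a}\otimes1+1\otimes Y_{n,a}
+\sum_{\substack{k+l=n\\ k,l\geqslant1}}\ \sum_b Y_{k,b}\otimes Y_{l,a-b}.
$$
The linear map $\pi_Y:U\mathfrak F_{N+1}\to W$ vanishes on
$U\mathfrak F_{N+1}\cdot A$, sends $1$ to $1$, and satisfies
$$
\pi_Y\bigl(A^{n_m-1}B(a_m)\cdots A^{n_1-1}B(a_1)\bigr)
=(-1)^mY_{n_m,-a_m}Y_{n_{m-1},a_m-a_{m-1}}\cdots Y_{n_1,a_2-a_1}.
$$

\begin{defn}[\cite{R}]
For $h\in U\mathfrak F_{N+1}$ put $\bar h=\pi_Y(h)$ and
$$
h_*=\exp\Bigl(\sum_{n\geqslant1}\frac{(-1)^n}{n}\,
c_{A^{n-1}B(0)}(h)\,Y_{1,0}^n\Bigr)\cdot\bar h .
$$
The \emph{generalized double shuffle relation} for $h$ is
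\begin{equation}\label{ds}
\Delta_*(h_*)=h_*\otimes h_* .
\end{equation}
\end{defn}

We shall use three linear operators $\alpha,\tau,\beta$ on $W$. For a word
$w$ in the $Y_{n,a}$, possibly empty, put
$$
\alpha(Y_{n,a}w)=Y_{n+1,a}w,\qquad
\tau(Y_{n,a}w)=Y_{n,a-1}w,\qquad
\beta(w)=-Y_{1,0}w,
$$
and put $\alpha(1)=0$, $\tau(1)=1$. Then $\alpha\tau=\tau\alpha$,
$\tau^N=1$ and
\begin{equation}\label{Y}
-\alpha^{n-1}\tau^{-a}\beta=Y_{n,a}.
\end{equation}
Here and below, an element of an algebra which occurs in an identity of
operators stands for left multiplication by that element.

\section{A matrix representation}\label{sec:rep}

In this section we let $\mathfrak t_{4,N}$ act on the space
$E=(W\hot W)^3$ of column vectors.

Let $\alpha_i,\tau_i,\beta_i$ ($i=1,2$) denote $\alpha,\tau,\beta$ acting on
the $i$-th factor of $W\hot W$. Operators with different subscripts commute.
The operator $S=\sum_b\tau_1^{-b}\beta_1\tau_2^{b}$ satisfies
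\begin{equation}\label{S}
\alpha_2S=S\alpha_2,\qquad \tau_1S=\tau_2S=S\tau_2 .
\end{equation}
Introduce three rows and two columns,
\begin{gather*}
\varphi=(1,0,1),\qquad \psi=(0,-1,1),\qquad \sigma=\varphi-\psi=(1,1,0),\\
e={}^t(0,0,1),\qquad r={}^t(\beta_1,\beta_2,0),
\end{gather*}
and the following operators on $E$:
\begin{gather*}
X_1=\begin{pmatrix}\alpha_1&-S&0\\0&\alpha_2&0\\0&S&\alpha_1\end{pmatrix},
\quad
X_2=\begin{pmatrix}\alpha_1&-S&0\\0&\alpha_2&0\\0&0&\alpha_2\end{pmatrix},
\quad
T_i=\begin{pmatrix}\tau_1&0&0\\0&\tau_2&0\\0&0&\tau_i\end{pmatrix},\\
P=e\,\beta_1\psi,\qquad Q=e\,\beta_2\varphi,\qquad R=r\,\sigma .
\end{gather*}
The $T_i$ have degree $0$ and the others have degree $1$. By \eqref{S}, the
four matrices $X_1,X_2,T_1,T_2$ commute with each other. One reads off
\begin{gather}
X_ie=e\alpha_i,\qquad T_ie=e\tau_i,\label{col}\\
\varphi X_1=\alpha_1\varphi,\qquad \varphi T_1=\tau_1\varphi,\qquad
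\varphi(P+R)=\beta_1\varphi,\label{phi}\\
\psi X_2=\alpha_2\psi,\qquad \psi T_2=\tau_2\psi,\qquad
\psi(Q+R)=\beta_2\psi,\label{psi}\\
\varphi P=\psi P=\beta_1\psi,\qquad \varphi Q=\psi Q=\beta_2\varphi .
\label{PQ}
\end{gather}
By \eqref{col}--\eqref{psi}, $P$ commutes with $X_2$ and $T_2$, and $Q$
commutes with $X_1$ and $T_1$. The third row and the third column of $R$
vanish, so $R$ commutes with $T_1T_2^{-1}=\diag(1,1,\tau_1\tau_2^{-1})$. Put
$$
P_a=T_1^aPT_1^{-a},\qquad Q_a=T_2^aQT_2^{-a},\qquad
R_a=T_1^aRT_1^{-a}=T_2^aRT_2^{-a}.
$$

\begin{prop}\label{rep}
There is an action of $\mathfrak t_{4,N}$ on $E$ in which
\begin{gather*}
t^{23}(a)=P_a,\qquad t^{34}(a)=Q_a,\qquad t^{24}(a)=R_a,\\
t^{12}=X_1,\qquad t^{12}+t^{13}+t^{23}=X_2,\qquad z=0 .
\end{gather*}
\end{prop}

\begin{proof}
The last two equations define the operators $t^{13}$ and $t^{14}$. We check
the relations.

\emph{Relation \eqref{r1}.} The entries of $P,Q,R$ lie in the commutative
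ring $\kk[\beta_1,\beta_2]$, and
$$
P+Q+R=(\beta_1+\beta_2)\,\mathrm{Id}+{}^t(-1,1,1)\cdot(\beta_2,-\beta_1,0).
$$
The column ${}^t(-1,1,1)$ is killed by $\varphi,\psi,\sigma$, and the row
$(\beta_2,-\beta_1,0)$ kills $e$ and $r$. Hence $P+Q+R$ commutes with $P$,
$Q$ and $R$. Conjugating by $T_1^aT_2^b$, we see that $P_a+Q_b+R_{a+b}$
commutes with each of its three summands. These are all the relations
\eqref{r1}.

\emph{Relations \eqref{r2} and \eqref{r3}.} Summing \eqref{r1} over $b$
gives $[t^{ij}(a),t^{ik}+t^{jk}]=0$. Since $z=0$, relations \eqref{r2} and
\eqref{r3} are therefore equivalent for each pair $\{i,j\}$. For $\{2,3\}$ we
have $[X_2,P_a]=0$, and for $\{3,4\}$ we have $[X_1,Q_a]=0$. For $\{2,4\}$,
note that both $X_2-X_1$ and
$$
t^{23}=e\sum_a\tau_1^a\beta_1\cdot(0,-\tau_2^{-a},\tau_1^{-a})
$$
have the form $e\cdot(0,-S,*)$. So their difference $t^{13}$ is
$\diag(0,0,*)$, and $t^{13}R_a=R_at^{13}=0$.

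\emph{Relation \eqref{r4}.} Call its left side $C_{ij}$. Then
$C_{ij}+C_{ji}=0$ by \eqref{r2}, and $C_{ij}+C_{ik}=0$ by \eqref{r3} and
$z=0$. So each $C_{ij}$ equals $\pm C_{23}=\pm[X_1,X_2]=0$.
\end{proof}

The vector $v={}^t(1\otimes1,0,0)\in E$ satisfies
\begin{equation}\label{v}
X_iv=0,\quad T_iv=v,\quad \varphi v=\sigma v=1\otimes1,\quad
\psi v=0,\quad P_av=0 .
\end{equation}

\begin{rem}
This remark only explains how the matrices were found. Take $N=1$ and let
$\sum_{n\geqslant0}\ell_nx^n$ ($\ell_n\in W$, $\ell_0=1$) be the generating
series of the one variable multiple polylogarithms. The vector with
coordinates
$$
\sum_{m\geqslant n}\ell_m\otimes\ell_n\,(xy)^m,\qquad
\sum_{m<n}\ell_m\otimes\ell_n\,(xy)^n,\qquad
\sum_{m<n}\ell_m\otimes\ell_n\,x^my^n
$$
satisfies a differential system with residues $X_1,X_2,P,Q,R$ along $x=0$,
$y=0$, $x=1$, $y=1$, $xy=1$. Its coefficients are sums of the polylogarithms
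used in \cite{F1}.
\end{rem}

\section{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of theorem \ref{main}]
Let both sides of \eqref{pentagon} act on $v$, and apply $\varphi$. By lemma
\ref{left} below, the left side gives $\bar h\otimes\bar h$.

On the right side, $h^{1,2,3}v=h(X_1;P_a)v=v$ by \eqref{v}. By lemma
\ref{right}, the vector $v'=h^{1,23,4}v$ satisfies $\psi v'=0$ and
$\varphi v'=\Delta_*(\bar h)$. Repeated use of \eqref{PQ} gives
$$
\varphi\, g(P,Q)=K\varphi+K'\psi,
$$
where $K$ and $K'$ are power series in $-\beta_1=Y_{1,0}\otimes1$ and
$-\beta_2=1\otimes Y_{1,0}$. So the right side gives
$\varphi\,g(P,Q)v'=K\Delta_*(\bar h)$. This proves \eqref{key}.

Since $h$ is group-like, $c_{B(0)^n}(h)=c_{B(0)}(h)^n/n!=0$ for
$n\geqslant1$. Hence no word $Y_{1,0}^n$ with $n\geqslant1$ occurs in
$\bar h$. The constant term of $\bar h$ is $1$, and its coefficient of
$Y_{n,0}$ is $-c_{A^{n-1}B(0)}(h)$. Lemma \ref{reg} for $f=\bar h$ now
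gives \eqref{ds}.
\end{proof}

\begin{rem}
Apart from \eqref{pentagon}, we used only that $h$ has constant term $1$ and
that $c_{B(0)^n}(h)=0$ for all $n\geqslant1$. Under these assumptions the
theorem holds without supposing $g$ or $h$ group-like. A statement of this
kind for $N=1$, which also assumes a reversal symmetry, is in \cite{M2}.
\end{rem}

\begin{rem}
The coefficient of $t^{12}$ in the degree one part of \eqref{pentagon} gives
$c_A(h)=0$, so $h$ lies in Racinet's set $DMR(N,\kk)$. The embeddings of
torsors and groups in \cite{F2}, theorem 0.2, are deduced there from theorem
\ref{main} by comparing coefficients of low degree, and that deduction is
unchanged.
\end{rem}

\section{Auxiliary lemmas}\label{sec:aux}

The first lemma restates the definition of $\pi_Y$ in terms of operators.

\begin{lem}\label{eval}
Let $X,L,T$ be operators of degrees $1,1,0$ on a graded space $V$, with
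$XT=TX$ and $T^N=1$. Let $v_0\in V$ satisfy $Xv_0=0$ and $Tv_0=v_0$. Let
$\theta:W\to W'$ be a homomorphism of graded algebras and $\lambda:V\to W'$ a
linear map such that $\lambda v_0=1$ and
$$
-\lambda X^{n-1}T^{-a}L=\theta(Y_{n,a})\,\lambda\qquad\text{for all }n,a.
$$
Then $\lambda\,h(X;T^aLT^{-a})\,v_0=\theta(\bar h)$ for every
$h\in U\mathfrak F_{N+1}$.
\end{lem}

\begin{proof}
We may assume that $h$ is a word. If it is empty, both sides are $1$. If it
ends in $A$, both sides are $0$. For
$h=A^{n_m-1}B(a_m)\cdots A^{n_1-1}B(a_1)$ the left side is
$$
\lambda\,(X^{n_m-1}T^{a_m}L)(X^{n_{m-1}-1}T^{a_{m-1}-a_m}L)\cdots
(X^{n_1-1}T^{a_1-a_2}L)\,v_0 .
$$
Moving $\lambda$ through the $m$ brackets gives $\theta(\pi_Y(h))$.
\end{proof}

\begin{lem}\label{left}
For every $h\in U\mathfrak F_{N+1}$ we have
$\varphi\,h^{1,2,34}h^{12,3,4}v=\bar h\otimes\bar h$.
\end{lem}

\begin{proof}
The operator $X_1$ kills $v$ and commutes with $X_2$ and all $Q_a$. So
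$$
h^{12,3,4}v=h(X_2-X_1;Q_a)v=h(X_2;Q_a)v .
$$
By \eqref{col} and \eqref{Y},
$-\varphi X_2^{n-1}T_2^{-a}Q=(1\otimes Y_{n,a})\varphi$. Hence lemma
\ref{eval} gives $\varphi\,h^{12,3,4}v=1\otimes\bar h$. Next, by \eqref{phi},
$$
\varphi\,h^{1,2,34}=\varphi\,h\bigl(X_1;T_1^a(P+R)T_1^{-a}\bigr)
=h(\alpha_1;\tau_1^a\beta_1\tau_1^{-a})\,\varphi .
$$
Finally $h(\alpha;\tau^a\beta\tau^{-a})\,1=\bar h$, by \eqref{Y} and lemma
\ref{eval} with $\lambda=\theta=\mathrm{id}_W$. So
$h(\alpha_1;\tau_1^a\beta_1\tau_1^{-a})$ sends $1\otimes\bar h$ to
$\bar h\otimes\bar h$.
\end{proof}

\begin{lem}\label{right}
For every $h\in U\mathfrak F_{N+1}$ we have $\psi\,h^{1,23,4}v=0$ and
$\varphi\,h^{1,23,4}v=\Delta_*(\bar h)$.
\end{lem}

\begin{proof}
The element $h^{1,23,4}$ acts as $h(X_2;T_2^a(Q+R)T_2^{-a})$. The first claim
follows from \eqref{psi} and $\psi v=0$. In the second we may therefore
replace $\varphi$ by $\sigma$. With sums over $k,l\geqslant1$,
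$$
\sigma X_2^{n-1}=\Bigl(\alpha_1^{n-1},\ \
\alpha_2^{n-1}-\sum_{k+l=n}\alpha_1^{k-1}S\alpha_2^{l-1},\ \ 0\Bigr).
$$
This row kills $T_2^{-a}Q$. By the definition of $S$ and by \eqref{Y},
\begin{equation}\label{coproduct}
\begin{split}
-\sigma X_2^{n-1}T_2^{-a}r
&=-\alpha_1^{n-1}\tau_1^{-a}\beta_1-\alpha_2^{n-1}\tau_2^{-a}\beta_2\\
&\qquad+\sum_{k+l=n}\sum_b
(\alpha_1^{k-1}\tau_1^{-b}\beta_1)(\alpha_2^{l-1}\tau_2^{b-a}\beta_2)
=\Delta_*(Y_{n,a}).
\end{split}
\end{equation}
As $R=r\sigma$, we get
$-\sigma X_2^{n-1}T_2^{-a}(Q+R)=\Delta_*(Y_{n,a})\,\sigma$. Now apply lemma
\ref{eval} with $\lambda=\sigma$ and $\theta=\Delta_*$.
\end{proof}

The last lemma accounts for the regularization. The change of variables in
its proof is the classical one between elementary symmetric functions and
power sums.

\begin{lem}\label{reg}
Let $f\in W$ have constant term $1$ and contain no word $Y_{1,0}^n$ with
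$n\geqslant1$. Suppose that
$$
f\otimes f=K(Y_{1,0}\otimes1,\,1\otimes Y_{1,0})\cdot\Delta_*(f)
$$
for some $K\in\kk[[u,u']]$. Let $f_n$ be the coefficient of $Y_{n,0}$ in $f$,
and put
$$
\tilde f=\exp\Bigl(\sum_{n\geqslant1}\frac{(-1)^{n-1}}{n}f_nY_{1,0}^n\Bigr)
\cdot f .
$$
Then $\Delta_*(\tilde f)=\tilde f\otimes\tilde f$.
\end{lem}

\begin{proof}
Comparing constant terms gives $K(0,0)=1$. Let $p=(p_1,p_2,\dots)$ and
$q=(q_1,q_2,\dots)$ be commuting variables with $\deg p_n=\deg q_n=n$. Define
an algebra homomorphism $\chi_p:W\to\kk[[p]]$ by $\chi_p(Y_{n,a})=0$ for
$a\ne0$ and
$$
1+\sum_{n\geqslant1}\chi_p(Y_{n,0})\,t^n=\exp\sum_{n\geqslant1}p_nt^n .
$$
Then $(\chi_p\otimes\chi_q)\circ\Delta_*=\chi_{p+q}$, as one sees on the
generators. So $F(p)=\log\chi_p(f)$ satisfies
\begin{equation}\label{add}
F(p)+F(q)-F(p+q)=\log K(p_1,q_1).
\end{equation}
The linear part of $F$ is $\sum_nf_np_n$. For $n\geqslant2$, differentiating
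\eqref{add} in $q_n$ at $q=0$ gives $\partial F/\partial p_n=f_n$. Hence
$$
F(p)=\sum_{n\geqslant2}f_np_n-G(p_1)
$$
for some $G\in u\kk[[u]]$, and \eqref{add} becomes
$K(u,u')=\exp\{G(u+u')-G(u)-G(u')\}$. Since
$\Delta_*(Y_{1,0})=Y_{1,0}\otimes1+1\otimes Y_{1,0}$, the hypothesis now reads
$$
\Delta_*\bigl(\exp\{G(Y_{1,0})\}f\bigr)
=\exp\{G(Y_{1,0})\}f\otimes\exp\{G(Y_{1,0})\}f .
$$
To find $G$, substitute $p_n=(-1)^{n-1}u^n/n$, so that
$\exp\sum_np_nt^n=1+ut$. Then $\chi_p$ sends $Y_{1,0}$ to $u$ and every other
generator to $0$. Thus $\chi_p(f)=1$ and $F(p)=0$, that is,
$G(u)=\sum_{n\geqslant2}(-1)^{n-1}f_nu^n/n$. As $f_1=0$, we conclude that
$\exp\{G(Y_{1,0})\}f=\tilde f$.
\end{proof}

\begin{thebibliography}{AHNRS}

\bibitem[AHNRS]{AHNRS}
Alekseev, A., Howarth, M., Naef, F., Ren, M., \v Severa, P.,
{\it The kernel of formal polylogarithms},
preprint, 2026, arXiv:2601.19455.

\bibitem[CS]{CS}
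Carr, S., Schneps, L.,
{\it Combinatorics of the double shuffle Lie algebra},
Galois-Teichm\"uller theory and arithmetic geometry,
Adv. Stud. Pure Math. 63, 2012.

\bibitem[DT]{DT}
Deligne, P., Terasoma, T.,
{\it Harmonic shuffle relation for associators},
preprint, 2005.

\bibitem[E]{E}
Enriquez, B.,
{\it Quasi-reflection algebras and cyclotomic associators},
Selecta Math. (N.S.) 13 (2007), no. 3, 391--463.

\bibitem[EF1]{EF1}
Enriquez, B., Furusho, H.,
{\it The Betti side of the double shuffle theory. I. The harmonic coproducts},
Selecta Math. (N.S.) 27 (2021), Paper No. 79.

\bibitem[EF2]{EF2}
\bysame,
{\it The Betti side of the double shuffle theory. II. Double shuffle
relations for associators},
Selecta Math. (N.S.) 29 (2023), Paper No. 3.

\bibitem[EY]{EY}
Enriquez, B., Yaddaden, K.,
{\it A categorical formulation of the Deligne-Terasoma approach to double
shuffle theory},
preprint, 2025, arXiv:2506.15348.

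\bibitem[F1]{F1}
Furusho, H.,
{\it Double shuffle relation for associators},
Ann. of Math. 174 (2011), no. 1, 341--360.

\bibitem[F2]{F2}
\bysame,
{\it Geometric interpretation of double shuffle relation for multiple
$L$-values},
arXiv:1012.4911.

\bibitem[F3]{F3}
\bysame,
{\it The pentagon equation and the confluence relations},
Amer. J. Math. 144 (2022), arXiv:1809.00789.

\bibitem[HS]{HS}
Hirose, M., Sato, N.,
{\it Iterated integrals on $\mathbb P^1\setminus\{0,1,\infty,z\}$ and a class
of relations among multiple zeta values},
Adv. Math. 348 (2019), arXiv:1801.03807.

\bibitem[M1]{M1}
Markarian, N.,
{\it Multiplicative convolution and double shuffle relations},
preprint, 2026, arXiv:2604.26357.

\bibitem[M2]{M2}
\bysame,
{\it Pentagram relations},
preprint, 2026, arXiv:2610.00225.

\bibitem[R]{R}
Racinet, G.,
{\it Doubles m\'elanges des polylogarithmes multiples aux racines de
l'unit\'e},
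Publ. Math. Inst. Hautes \'Etudes Sci. 95 (2002), 185--231.

\bibitem[Y]{Y}
Yaddaden, K.,
{\it Crossed product interpretation of the double shuffle Lie algebra
attached to a finite abelian group},
arXiv:2112.14140.

\end{thebibliography}
\end{document}
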